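\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\n}{^{(n)}}
\newcommand{\nn}{^{(n+1)}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ow}{\overline{w}}

\title{A Short Solution of the Local Equivalence Problem\\
for Partially Free Lie Pseudo-Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

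\begin{document}
\maketitle

\begin{abstract}
Valiquette's equivalence theorem states that, for a regular and possibly
non-free action of an analytic Lie pseudo-group admitting a partial moving
frame, two submanifolds are locally equivalent exactly when their signature
manifolds overlap. We give a short proof of this theorem, including the finite
generation of the differential invariants and the convergence of the
equivalence map. The tools are Dickson's lemma, the implicit function theorem
and a majorant series in one variable. Neither the recurrence formula, nor the
theory of involution, nor the Cartan--K\"ahler theorem is needed.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 53A55; 58H05; 35A10

\section{Introduction}

Cartan's way of deciding whether two submanifolds are equivalent is to compare
the functional relations among their differential invariants,~\cite{O}. These
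relations are recorded by a signature manifold. Fels and Olver,~\cite{FO},
carried out this program for Lie groups by means of equivariant moving frames,
and Olver and Pohjanpelto,~\cite{OP1,OP2}, constructed such frames for Lie
pseudo-groups that eventually act freely. Valiquette,~\cite{V}, introduced
partial moving frames on invariant subbundles where freeness fails, and stated
the signature criterion in both the free and the non-free
case,~\cite[Theorems~4.10 and~4.11]{V}. This criterion is
Theorem~\ref{main} below.

Comparing signatures takes only the chain rule. The work lies in two other
steps. One must know that finitely many invariants generate all the others, and
one must pass from an equivalence of infinite jets to an equivalence of
submanifolds. In~\cite{V}, the first step is an adaptation of the proof
in~\cite{OP2}, which uses the recurrence formula and the comparison of two
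symbol modules through a dual prolongation map. For the second step, the proof
in~\cite{V} selects transformations whose infinite jets are values of the
moving frame. Such transformations need not exist
(Example~\ref{divergent frame}), so a convergence argument is required.

Later work treats these steps for special classes of pseudo-groups.
Arnaldsson,~\cite{A1,A2}, combines moving frames with Cartan's equivalence
method for horizontal and quasi-horizontal pseudo-groups, and obtains a simpler
proof of finite generation when the pseudo-group parameters up to some order
can all be normalized. Olver, Sabzevari and Valiquette,~\cite{OSV}, prove that
normal forms converge for reducible pseudo-groups, which include the eventually
free ones, and well-posed cross-sections. Their proof establishes the
involutivity of auxiliary determining systems and then applies the
Cartan--K\"ahler theorem.

In this paper we prove both steps directly, for free and non-free actions at
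once. For convergence, we do not pass through a normal form. We straighten the
two submanifolds, give the lowest rank to the derivatives that measure their
failure to correspond, and set all parametric derivatives of high order equal
to zero. With this ranking, partial freeness shows that the resulting formal
map still sends one submanifold to the other, and Cauchy's method of majorants
shows that it converges. This is the main new point, and it is the subject of
Section~\ref{convergence section}. For finite generation, we observe in
Section~\ref{algebra section} that the derivative of an invariant is again an
invariant, and that this alone makes the symbols of the orbits dual to a
polynomial module. The symbol of the pseudo-group never enters that argument.

Several ingredients are borrowed. The signature argument is Cartan's, in the
form given in~\cite{FO,O,V}. Applying a Noetherian property to the symbols of
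the invariants is the principle behind the finiteness theorems of
Kumpera,~\cite{K}, and of Kruglikov and Lychagin,~\cite{KL1,KL2}, where it is
expressed through Spencer cohomology. Lemma~\ref{uniform} is a module version
of a result of Maclagan,~\cite{Mac}. Lemma~\ref{majorant} is a variant of the
existence theorems of Riquier,~\cite{R}, and Malgrange,~\cite{Mal}, with
Riquier's weights and the majorant of G\aa rding,~\cite{G}. All of these
ingredients are proved here. From algebra we quote only \emph{Dickson's
lemma},~\cite{CLO}: a submodule of $\R[s_1,\ldots,s_p]^q$ spanned by monomials
is generated by finitely many of them.

\begin{Remark}
As in~\cite{V}, all manifolds and maps are analytic, and moving frames are only
required to exist on open subsets of the jet space.
\end{Remark}

\section{Equivariant moving frames}

\subsection{Lie pseudo-groups}

Let $\G$ be a Lie pseudo-group of order $k\geq1$ on an $m$-dimensional
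manifold $M$. This means the following. For $n\geq k$, the $n$-jets of the
elements of $\G$ form a manifold $\G\n$, which is the prolongation of
$\G^{(k)}$, and $\G\nn\to\G\n$ is a fibration. Moreover, a local diffeomorphism
belongs to $\G$ if its $k$-jets lie in $\G^{(k)}$. In source coordinates $z$
and target coordinates $Z$, the manifold $\G^{(k)}$ is locally given by a
\emph{determining system}
\begin{equation}\label{determining}
F\big(z,Z^{(k)}\big)=0,
\end{equation}
and $\G\n$ is given by the total derivatives of~\eqref{determining} of order
at most $n-k$.

Let $\J^n$ be the space of $n$-jets of $p$-dimensional submanifolds of $M$, and
put $q=m-p$. Coordinates $z=(x^1,\ldots,x^p,u^1,\ldots,u^q)$ on $M$ induce jet
coordinates $(x^i,u^\alpha_J)$ and total derivatives $D_{x^i}$. For
$w\in\J^\infty$ we write $w\n$ for its truncation, and $\G\n_w$ for the
\emph{isotropy group} of jets in $\G\n$ that fix $w\n$. Two jets
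$w,\ow\in\J^\infty$ are \emph{formally equivalent} if $w\n$ and $\ow\n$ lie in
the same orbit for every $n$.

\begin{Definition}\label{partially free}
Let $n^\star\geq k$. The action is \emph{partially free} at $w$ if the
projection $\G\nn_w\to\G\n_w$ is onto for all $n\geq n^\star$. It is
\emph{free} at $w$ if these groups are all trivial.
\end{Definition}

Partial freeness is the formal integrability of the isotropy equations, which
is presupposed in the definition of a partial moving frame
in~\cite[Section~3.2]{V}. An ordinary moving frame forces the isotropy groups
of all high orders to be trivial, so it is a special case. We use partial
freeness through the following observation.

\begin{Lemma}\label{lifting}
Let the action be partially free at $w$, let $\ow$ be formally equivalent to
$w$, and let $n\geq n^\star$. Every $g\n\in\G\n$ sending $w\n$ to $\ow\n$ lifts
to some $g\nn\in\G\nn$ sending $w\nn$ to $\ow\nn$.
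\end{Lemma}

\begin{proof}
Choose $h\nn\in\G\nn$ sending $w\nn$ to $\ow\nn$. Then $(h\n)^{-1}\cdot g\n$
lies in $\G\n_w$. Lift it to $\G\nn_w$ and multiply on the left by $h\nn$.
\end{proof}

\subsection{Partial moving frames}\label{setting}

Let $\E^\infty\subset\J^\infty$ be one of the subbundles of regular or singular
jets considered in~\cite{V}. Thus, for $n\geq n^\star$,
\begin{itemize}\itemsep=0pt
\item $\E^n$ is an invariant submanifold of $\J^n$, and $\E^{n+1}$ is its
prolongation and projects onto it;
\item the action on $\E^n$ is regular, so its orbits have constant dimension;
\item the action is partially free at every point of $\E^\infty$.
\end{itemize}
A (partial) moving frame is given by compatible cross-sections
$\K^n\subset\E^n$ to the orbits, lying in one system of jet coordinates. All we
use of the frame is the map
\[
\iota_n\colon\ \E^n\to\K^n,\qquad n\geq n^\star,
\]
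which sends a jet to the point of $\K^n$ on its orbit. The components of
$\iota_n$ are the \emph{normalized invariants}. These maps commute with the jet
projections, and so define a map $\iota$ on $\E^\infty$. Here we have replaced
$\E^\infty$ by an open set on which the frame is defined. This set may be taken
to be invariant, because $\iota$ extends along the orbits. After shrinking it
and increasing $n^\star$, it is the full preimage of an open subset of
$\E^{n^\star}$, so the three properties above are preserved.

An \emph{invariant} is a function $I$ on some $\E^n$ that is constant on orbits.
Its \emph{invariant derivatives} are the invariants
\[
\D_iI=(D_{x^i}I)\circ\iota_{n+1},\qquad i=1,\ldots,p.
\]

\begin{Lemma}\label{derivatives}
Let $n\geq n^\star$ and fix a point of $\E^n$, with jet coordinates around it.
There is an invertible matrix $(A_i^j)$ such that
\[
\D_iI(w)=\sum_{j=1}^pA_i^j\,D_{x^j}I(w)
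\]
for all invariants $I$ and all $w\in\E^\infty$ lying over that point.
\end{Lemma}

\begin{proof}
Fix $g\n$ sending the point to $\K^n$. Given $w$, and $I$ of order $l\geq n$,
Lemma~\ref{lifting} provides $g\in\G$ with $n$-jet $g\n$ that sends $w^{(l+1)}$
to $\K^{l+1}$. Let $X^1,\ldots,X^p$ be the first $p$ components of $g$.
Differentiating $I=I\circ g$ gives
\[
D_{x^j}I(w)=\sum_{i=1}^p(D_{x^j}X^i)\,\D_iI(w).
\]
The matrix $(D_{x^j}X^i)$ is invertible and depends only on $g^{(1)}$ and
$w^{(1)}$.
\end{proof}

The proof also shows that, on invariants, the $\D_i$ coincide with the operators
of~\cite{V} for every value of the isotropy parameters.

\section{Local equivalence}

For an ordered multi-index $J=(j_1,\ldots,j_r)$, put
$\D_J=\D_{j_1}\cdots\D_{j_r}$ and $\#J=r$.

\begin{Definition}\label{generating}
Invariants $I_1,\ldots,I_\ell$ form a \emph{generating set} if each normalized
invariant is, on $\E^\infty$, a function of finitely many of the
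$\D_JI_\kappa$.
\end{Definition}

This is the property used in~\cite[equation~(4.1)]{V}. Generating sets exist by
Theorem~\ref{basis} below. Fix any one of them, and write
\[
\bI\n=(\ldots,\D_JI_\kappa,\ldots),\qquad 1\leq\kappa\leq\ell,\quad \#J\leq n.
\]

\begin{Definition}
Let $S$ be a submanifold with $\jet_\infty S\subset\E^\infty$. Its
\emph{signature map} of order $n$ is the restriction $\bI\n_S$ of $\bI\n$ to
$S$, and the image of this map is its \emph{signature manifold} of order $n$.
The submanifold is \emph{fully regular} if each $\bI\n_S$ has constant rank
$\varrho_n$. Its \emph{order} is then the least $s$ with
$\varrho_s=\varrho_{s+1}$.
\end{Definition}

A map of constant rank parametrizes a germ of submanifold near each point. The
signature manifolds of $S$ and $\oS$ \emph{overlap at} $(z,\oz)\in S\times\oS$
if the germs parametrized near $z$ and near $\oz$ are the same. They
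\emph{overlap} if this happens for some pair.

\begin{Theorem}\label{main}
In the setting of Section~\ref{setting}, let $S$ and $\oS$ be fully regular
submanifolds with jets in $\E^\infty$. Some $g\in\G$ maps $S$ onto $\oS$
locally if and only if they have the same order $s$ and their signature
manifolds of order $s+1$ overlap.

If the overlap is at $(z,\oz)$, then $g$ can be chosen with $g\cdot z=\oz$. The
germs of such equivalences are exactly the maps $\overline h\circ g\circ h$,
where $h,\overline h\in\G$ have infinite jets fixing $\jet_\infty S|_z$ and
$\jet_\infty\oS|_{\oz}$ respectively. The germ is unique if and only if the
action is free at $\jet_\infty S|_z$.
\end{Theorem}

\begin{proof}
If $g$ maps $S$ onto $\oS$ locally, then $\bI\n_{\oS}\circ g=\bI\n_S$ for all
$n$. Hence the orders agree and the signature manifolds overlap.

Conversely, let $\Sigma$ be the common germ of the signature manifolds of order
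$s+1$ at $(z,\oz)$. Since $\varrho_s=\varrho_{s+1}$, discarding the coordinates
with $\#J=s+1$ is an immersion on $\Sigma$. So $\Sigma$ is a graph, and there is
a map $H$ such that
\begin{equation}\label{graph}
\bI^{(s+1)}=H\big(\bI^{(s)}\big)
\qquad\text{both on $S$ near $z$ and on $\oS$ near $\oz$.}
\end{equation}
Suppose that an invariant $I$ satisfies $I=f(\bI^{(s)})$ on both germs, with the
same function $f$. Lemma~\ref{derivatives} and the chain rule give
$\D_iI=df(\bI^{(s)})\cdot\D_i\bI^{(s)}$ on both germs. By~\eqref{graph},
$\D_iI$ is then also the same function of $\bI^{(s)}$ on both. By induction,
every $\D_JI_\kappa$ takes the same value at $w=\jet_\infty S|_z$ and at
$\ow=\jet_\infty\oS|_{\oz}$. Hence $\iota(w)=\iota(\ow)$, so $w$ and $\ow$ are
formally equivalent. Theorem~\ref{analytic} below now provides $g$.

If $g'$ is another equivalence sending $z$ to $\oz$, then $h=g^{-1}\circ g'$
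preserves the germ of $S$, and so fixes $w$. Conversely, by analyticity, an
element of $\G$ fixing $w$ preserves the germ of $S$, and likewise for $\ow$ and
$\oS$. This gives the description of all equivalences. If the action is free at
$w$, every such $h$ has the infinite jet of the identity, and so is the
identity. Otherwise some $\G\n_w$ with $n\geq n^\star$ is non-trivial, and
Theorem~\ref{analytic} with $\oS=S$ realizes its elements by symmetries of $S$.
\end{proof}

\begin{Remark}
In~\cite{V}, full regularity is listed among the necessary and sufficient
conditions. Its necessity is to be understood after restriction to open pieces,
and in that sense it is automatic. Indeed, let $S$ be connected, and let the
largest rank of any signature map be reached at order $n_0$. The set where
$\bI^{(0)}_S,\ldots,\bI^{(n_0)}_S$ all have their maximal ranks is open and
dense. It is fully regular, and so is its image under an equivalence.
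\end{Remark}

The next two examples show why the passage from jets to submanifolds needs an
argument.

\begin{Example}\label{divergent frame}
The pseudo-group $(x,u)\mapsto(x,u+f(x))$ acts freely on the jets of curves
$u=u(x)$. For the cross-section $u_{x^n}=(n!)^2$, $n\geq0$, the moving frame is
$f_{x^n}=(n!)^2-u_{x^n}$. On an analytic curve, this is never the jet of an
analytic function.
\end{Example}

\begin{Example}
Let $\G$ consist of the maps $(x,y,u)\mapsto(x,y,u+f(x,y))$ with $f_y=f_{xx}$,
acting on curves $u=u(x)$ in the planes $y=\text{const}$. Every polynomial in
$x$ is the initial value of a polynomial solution $f$. So the action is regular,
and its only invariants are functions of $x$ and $y$. The curves $u=0$ and
$u=1/(1-x)$ in the plane $y=0$ thus have the same signature near $x=0$. They are
not equivalent there, because an equivalence would have
$\partial_y^jf(0,0)=(2j)!$, as in Kovalevskaya's classical example.

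What fails is partial freeness. The solution with $f(x,0)=x^{2j}$ fixes the
$(2j-1)$-jet of the curve $u=0$ at the origin and has
$\partial_y^jf(0,0)\neq0$. But any solution fixing the $2j$-jet has
$\partial_y^jf(0,0)=\partial_x^{2j}f(0,0)=0$. Hence this hypothesis of
Theorem~\ref{main} cannot be dropped.
\end{Example}

\section{Algebra of differential invariants}\label{algebra section}

We now prove the fundamental basis theorem on $\E^\infty$. The following lemma
makes the bound independent of the jet.

\begin{Lemma}\label{uniform}
The graded submodules of $\R[s_1,\ldots,s_p]^q$ with a given Hilbert function
are all generated in degrees at most $N$, for some $N$.
\end{Lemma}

\begin{proof}
Passing to leading monomials preserves the Hilbert function, and elements whose
leading monomials generate the leading module generate the original one. So we
need only treat monomial submodules. Suppose that $M_1,M_2,\ldots$ have the
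given Hilbert function and that $M_j$ is not generated in degrees $\leq j$.
There are finitely many possibilities in each degree, so a subsequence
stabilizes degree by degree to a monomial submodule $M_\infty$ with the same
Hilbert function. By Dickson's lemma, $M_\infty$ is finitely generated. Far
enough along the subsequence, $M_j$ therefore contains $M_\infty$, and so equals
it. For large $j$ this is a contradiction.
\end{proof}

Let $P^n$ be the space of homogeneous polynomial maps $\R^p\to\R^q$ of degree
$n$. In jet coordinates it is the tangent space to the fibers of
$\J^n\to\J^{n-1}$. The graded dual of $\bigoplus P^n$ is
$\R[s_1,\ldots,s_p]^q$, with $s_j$ acting as the transpose of
$\partial_j\colon P^{n+1}\to P^n$. For $w\in\E^\infty$ and $n>n^\star$, let
$V^n_w\subset P^n$ consist of the vectors tangent to the orbit through $w\n$.
This orbit projects submersively onto the orbit through $w^{(n-1)}$. By
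regularity, $\dim V^n_w$ is therefore independent of $w$.

\begin{Theorem}\label{basis}
For some $N$, the components of $\iota_N$ form a generating set.
\end{Theorem}

\begin{proof}
Let $n>n^\star$, and let $\Phi$ be a vector of invariants on $\E^n$ whose
restriction to $\K^n$ is an immersion. Then $\ker d\Phi$ is the tangent space to
the orbit. The fiber of $\E^{n+1}$ over $w\n$ is an affine space. If
$v\in P^{n+1}$ is parallel to it, then each $\partial_jv$ is tangent to $\E^n$,
because $\E^{n+1}$ is the prolongation of $\E^n$. On this fiber $D_{x^j}\Phi$
is affine, with linear part $v\mapsto d\Phi(\partial_jv)$. By
Lemma~\ref{derivatives}, $\D\Phi=(\D_1\Phi,\ldots,\D_p\Phi)$ is affine on the
fiber as well, and
\begin{equation}\label{kernel}
d(\D\Phi)(v)=0\quad\Longleftrightarrow\quad
\partial_jv\in V^n_w\ \text{ for all } j.
\end{equation}

First take $\Phi=\iota_n$. As $\D\Phi$ is constant on orbits, \eqref{kernel}
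gives $\partial_jV^{n+1}_w\subset V^n_w$. Hence the annihilators of the spaces
$V^n_w$, $n>n^\star$, form a graded submodule, whose Hilbert function does not
depend on $w$. By Lemma~\ref{uniform}, there is $N>n^\star$ such that, for all
$w$ and all $n\geq N$,
\begin{equation}\label{stable}
V^{n+1}_w=\big\{v\in P^{n+1}:\ \partial_jv\in V^n_w\text{ for all }j\big\}.
\end{equation}

We claim that $\Phi_n=(\D_J\iota_N)_{\#J\leq n-N}$ is an injective immersion on
$\K^n$ for every $n\geq N$. This is clear for $n=N$. Assume it for $n$, and note
that $\Phi_{n+1}$ consists of $\Phi_n$ and $\D\Phi_n$. A tangent vector to
$\K^{n+1}$ killed by $d\Phi_{n+1}$ projects to zero in $\K^n$. By~\eqref{kernel}
and~\eqref{stable} it is tangent to the orbit, and so it is zero. Similarly, two
points of $\K^{n+1}$ with the same value of $\Phi_{n+1}$ lie in one fiber over
$\K^n$. The affine map $\D\Phi_n$ is constant on the segment joining them, so
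this segment is everywhere tangent to the orbits. Then $\iota_{n+1}$ is constant
on it, and the two points coincide. This proves the claim.

It follows that $\iota_n=(\Phi_n|_{\K^n})^{-1}\circ\Phi_n$, where the inverse is
analytic near each jet.
\end{proof}

\begin{Remark}
Suppose a finite set of invariants generates only in a local sense, near a given
jet. Shrink the cross-section until $\iota_N$ is given by a single formula in
these invariants and their derivatives. The set then satisfies
Definition~\ref{generating}. Thus Theorem~\ref{main} applies to any generating
set, including the more economical one selected by a Gr\"obner basis
in~\cite{OP2} and~\cite[Theorem~5.5]{V}. We do not rederive that selection.
\end{Remark}

\section{Convergence}\label{convergence section}

This section is independent of the preceding two. Fix a jet
$(0,Z_0^{(k)})$ satisfying an analytic system~\eqref{determining}. Identify the
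derivative $Z^a_B=\partial^BZ^a$ with the monomial $t^BT^a$ in the variables
$t_1,\ldots,t_m,T^1,\ldots,T^m$. A polynomial $\eta$ linear in $T$ thereby
becomes a constant coefficient operator $g\mapsto\eta(\partial)g$. The
\emph{symbol} of the system at the given jet consists of the polynomials
\[
L_\upsilon=\sum_{a=1}^m\sum_{\#B=k}
\frac{\partial F_\upsilon}{\partial Z^a_B}\big(0,Z_0^{(k)}\big)\,t^BT^a .
\]
Let $\mathcal I$ be the graded $\R[t]$-module that they generate. Order the
monomials lexicographically, with
\begin{equation}\label{order}
t_{p+1}>\cdots>t_m>T^1>\cdots>T^p>t_1>\cdots>t_p>T^{p+1}>\cdots>T^m.
\end{equation}
A derivative is \emph{principal} if it is the leading monomial of a homogeneous
element of $\mathcal I$, and \emph{parametric} otherwise.

\begin{Lemma}\label{majorant}
Let $g$ be a formal power series solution of~\eqref{determining} with $k$-jet
$(0,Z_0^{(k)})$. If only finitely many parametric derivatives of $g$ are
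non-zero at the origin, then $g$ converges.
\end{Lemma}

\begin{proof}
By Dickson's lemma, there are finitely many homogeneous
$\eta_\nu\in\mathcal I$ such that every principal monomial is a multiple of the
leading monomial of one of them. Rescaling the source and target coordinates
multiplies the variables~\eqref{order} by arbitrary positive constants, and does
not change which derivatives are principal. Multiply these variables, from the
smallest to the largest, by $\lambda,\lambda^e,\lambda^{e^2},\ldots$, where $e$
exceeds the total degree of every $\eta_\nu$. For large $\lambda$ the leading
terms dominate. So we may assume that each $\eta_\nu$ has leading coefficient
$1$, and that the absolute values of its other coefficients add up to at most
$1/2$.

Let $\mu_n$ be the largest absolute value of an $n$th order derivative of $g$ at
the origin. For large $n$, either $\mu_n=0$ or it is attained at a principal
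derivative, the leading monomial of some $t^C\eta_\nu$. In the latter case
$|(t^C\eta_\nu)(\partial)g(0)|\geq\mu_n/2$. Each $\eta_\nu$ is a fixed
$\R[t]$-combination of the $L_\upsilon$. Hence there is a constant $K$ such
that, for all large $n$,
\begin{equation}\label{estimate}
\mu_n\leq K\max_{\upsilon,\ \#B=n-k}
\big|\partial^BL_\upsilon(\partial)g(0)\big|.
\end{equation}

For a formal series $f$, put $|f|_j=\max_{\#B=j}|\partial^Bf(0)|/j!$. For a
vector of series, take the maximum over the components. Leibniz's rule gives
\begin{equation}\label{product}
|f_1f_2|_j\leq\sum_{i=0}^j|f_1|_i\,|f_2|_{j-i}.
\end{equation}
Let $y(z)$ be the vector consisting of $z$ and the derivatives
$\partial^Bg(z)-\partial^Bg(0)$, $\#B\leq k$. Put
\[
c_j=|y|_j,\qquad c(\tau)=\sum_{j\geq1}c_j\tau^j.
\]
Write $y=(y',y'')$, where $y''$ collects the derivatives of order exactly $k$.
The first derivatives of $y'$ are components of $y$ up to constants, so
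$|y'|_j\leq c_{j-1}$ for $j\geq2$. By~\eqref{estimate},
$|y''|_j\leq K|L(\partial)g|_j$ for large $j$. On the other hand, Taylor
expansion of~\eqref{determining} gives
\[
L(\partial)g=\text{const}+\Lambda y'+R(y),
\]
where $\Lambda$ is a constant matrix, and $R$ is analytic with no constant or
linear terms. Bounding $R(y)$ by~\eqref{product} and increasing $K$, we obtain
the coefficientwise inequality
\begin{equation}\label{domination}
c\ \ll\ Q(\tau)+K\tau c+\frac{Kc^2}{1-Kc}.
\end{equation}
Here $Q$ is a polynomial with non-negative coefficients and $Q(0)=0$, which
accounts for the finitely many small values of $j$.

The coefficient of $\tau^j$ on the right of~\eqref{domination} is a polynomial
in $c_1,\ldots,c_{j-1}$ with non-negative coefficients. By induction, $c$ is
dominated by the series without constant term for which~\eqref{domination} is an
equality. That series converges by the implicit function theorem. Hence
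$|g|_j\leq c_j$ grows at most geometrically, and $g$ converges.
\end{proof}

\begin{Theorem}\label{analytic}
Suppose that $w=\jet_\infty S|_z$ and $\ow=\jet_\infty\oS|_{\oz}$ are formally
equivalent, and that the action is partially free at $w$. For $n\geq n^\star$,
every $g\n\in\G\n$ sending $w\n$ to $\ow\n$ is the jet of some $g\in\G$ that
maps the germ of $S$ at $z$ onto the germ of $\oS$ at $\oz$.
\end{Theorem}

\begin{proof}
Choose source coordinates $(x,u)$ centered at $z$, and target coordinates
$(X,U)$ centered at $\oz$, in which $S=\{u=0\}$ and $\oS=\{U=0\}$. Call a
derivative \emph{tangential} if it is a derivative, of order $\geq0$, of some
$U^\alpha$ with respect to $x$ alone. A jet from $z$ to $\oz$ sends $w\n$ to
$\ow\n$ exactly when its tangential derivatives vanish. The tangential
monomials are those involving only the last $m$ variables in~\eqref{order}.
Therefore \emph{any monomial smaller than a tangential one is tangential}.

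Define principal and parametric derivatives using the symbol of the determining
system at $g^{(k)}$. We claim that $g\n$ has a lift to $\G\nn$ whose tangential
derivatives vanish, and whose parametric derivatives of order $n+1$ vanish too.

By Lemma~\ref{lifting}, there is a lift $h\nn$ whose tangential derivatives
vanish. Since $\G\nn$ is obtained by prolongation, the other lifts are found by
subtracting from the top order derivatives of $h\nn$ an array
$v=(v^a_B)_{\#B=n+1}$ annihilated by the degree $n+1$ part of $\mathcal I$. By
Gaussian elimination, the parametric entries of $v$ can be chosen freely, and
each principal entry is a linear combination of smaller parametric entries. Give
$v$ the same parametric entries as $h\nn$. Its tangential parametric entries are
then zero, and hence all its tangential entries are zero. So $h\nn-v$ is the
required lift.

Iterating the claim produces a formal solution $g$ of the determining system
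with no non-zero parametric derivatives of order greater than $n$. By
Lemma~\ref{majorant} it converges, and therefore defines an element of $\G$. All
its tangential derivatives vanish, so $U(x,0)=0$ and $g$ maps $S$ onto $\oS$
near $z$.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{A1}
Arnaldsson \"O., Involutive moving frames, arXiv:1811.00346.

\bibitem{A2}
Arnaldsson \"O., Involutive moving frames II; The Lie--Tresse theorem,
arXiv:2011.05101.

\bibitem{CLO}
Cox D., Little J., O'Shea D., Ideals, varieties, and algorithms, 2nd ed.,
Springer, New York, 1997.

\bibitem{FO}
Fels M., Olver P.J., Moving coframes. II. Regularization and theoretical
foundations, \emph{Acta Appl. Math.} \textbf{55} (1999), 127--208.

\bibitem{G}
G\aa rding L., Une variante de la m\'ethode de majoration de Cauchy,
\emph{Acta Math.} \textbf{114} (1965), 143--158.

\bibitem{KL1}
Kruglikov B., Lychagin V., Invariants of pseudogroup actions: homological
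methods and finiteness theorem, \emph{Int. J. Geom. Methods Mod. Phys.}
\textbf{3} (2006), 1131--1165.

\bibitem{KL2}
Kruglikov B., Lychagin V., Global Lie--Tresse theorem, \emph{Selecta Math.}
\textbf{22} (2016), 1357--1411, arXiv:1111.5480.

\bibitem{K}
Kumpera A., Invariants diff\'erentiels d'un pseudogroupe de Lie. I, II,
\emph{J. Differential Geom.} \textbf{10} (1975), 289--416.

\bibitem{Mac}
Maclagan D., Antichains of monomial ideals are finite, \emph{Proc. Amer. Math.
Soc.} \textbf{129} (2001), 1609--1615, arXiv:math/9909168.

\bibitem{Mal}
Malgrange B., Appendice: Sur le th\'eor\`eme de Cartan--K\"ahler,
\emph{Cours de l'Institut Fourier} \textbf{8} (1971--1972), 52--58.

\bibitem{O}
Olver P.J., Equivalence, invariants, and symmetry, Cambridge University Press,
Cambridge, 1995.

\bibitem{OP1}
Olver P.J., Pohjanpelto J., Moving frames for Lie pseudo-groups,
\emph{Canad. J. Math.} \textbf{60} (2008), 1336--1386.

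\bibitem{OP2}
Olver P.J., Pohjanpelto J., Differential invariant algebras of Lie
pseudo-groups, \emph{Adv. Math.} \textbf{222} (2009), 1746--1792.

\bibitem{OSV}
Olver P.J., Sabzevari M., Valiquette F., Convergence of normal form power series
for infinite-dimensional Lie pseudo-group actions, arXiv:2506.08869.

\bibitem{R}
Riquier C., Les syst\`emes d'\'equations aux d\'eriv\'ees partielles,
Gauthier-Villars, Paris, 1910.

\bibitem{V}
Valiquette F., Solving local equivalence problems with the equivariant moving
frame method, \emph{SIGMA} \textbf{9} (2013), 029, arXiv:1304.1616.

\end{thebibliography}

\end{document}
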